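\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{An Exact and Stable Cosmic String Compactification\\ in Brans-Dicke Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find in closed form a smooth brane-world generated by a local cosmic
string in Brans-Dicke gravity, for every $\omega\geq-1$ and every brane
dimension $p\geq2$. The source is the ordinary Abelian Higgs model, the
Brans-Dicke potential is quadratic, and the couplings obey three explicit
relations. The solution localizes gravity, and we prove that it has no growing
normalizable mode of any spin or angular momentum. We also show that a
cosmological constant alone, in either conformal frame, admits no regular
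compactification of this kind.
\end{abstract}

Extra dimensions need not be small if a defect warps them enough to trap
gravity, as in the Randall-Sundrum (RS) models \cite{RS}. In codimension two
the defect is a string. Global strings were treated in \cite{global} and thin
local strings in \cite{GS}. For the Abelian Higgs vortex in Einstein gravity,
Giovannini, Meyer and Shaposhnikov \cite{GMS} found smooth solutions with finite
Planck mass numerically, on a tuned surface in the space of couplings. The
fluctuation equations and their zero modes were studied in \cite{modes}, and
the scalar modes of lowest angular momentum in \cite{RPU}. The closed-form
solutions of \cite{Torrealba} carry no magnetic field, and their Higgs
potentials are reconstructed from a chosen profile.

Brans-Dicke theory \cite{BD} is the simplest way to add a dilaton, and its
gravitational sector at $\omega=-1$ is that of low energy string theory. Its
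local strings were studied in four dimensions in \cite{GO}, and dilatonic vortex
branes were constructed numerically in \cite{BDW}. Abdalla, Guimar\~aes and
Hoff da Silva \cite{AGH} proposed to compactify with a local string in
Brans-Dicke gravity with a cosmological constant. Using approximations valid far
from the core, they identified an attractor of the radial equations. This leaves
open whether a global solution exists and whether it is stable in time. Moreover,
the warp factor of that attractor grows with distance, so that the Planck mass
on the brane is infinite.

Here we treat the problem without approximation. We first show that a
cosmological constant cannot give a regular compactification. The obstruction
indicates which potentials can, and for a quadratic one we solve the full
equations, from the core to infinity, in elementary functions. We then prove
linear stability in the tensor, vector and scalar sectors. We know of no earlier
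gravity-localizing Abelian Higgs vortex with a smooth magnetic core, in Einstein
or Brans-Dicke gravity, for which either a closed form or such a proof is
available. The solution and its stability both come from one identity for the
energy. It is modelled on the arguments of Bogomol'nyi \cite{Bog} and Witten
\cite{Witten}, and on their use without supersymmetry \cite{fake}. We also use
Douglas's observation \cite{Douglas} that the constraint on the warp factor
removes the apparent conformal instability of a compactification.

We work in the physical (Jordan) frame in $p+3$ dimensions, with metric $G_{AB}$
and Lagrangian
\begin{equation}
\mathcal L=\frac{\phi R}{2}-\frac{\omega}{2\phi}(\partial\phi)^2-U(\phi)
-\frac{\eta^2}{2}|D\Phi|^2-\frac14F_{AB}F^{AB}
-\frac{\lambda\eta^4}{4}(1-|\Phi|^2)^2 . \label{L}
\end{equation}
Here $D=\partial+ieA$, $F=dA$, $\lambda>0$, and the Higgs field is measured in
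units of its vacuum value $\eta$. We take $p\geq2$ and write
\begin{equation}
n=p+1,\qquad \gamma=1+\omega,\qquad c_j=1+j\gamma .
\end{equation}
The Einstein-frame metric is $\phi^{2/n}G_{AB}$, so an Einstein-frame
cosmological constant, as in \cite{AGH}, corresponds to
$U\propto\phi^{(n+2)/n}$. A flat brane is described by
\begin{equation}
ds^2=M^2(-dt^2+dx_i^2)+g_{ab}\,dy^ady^b,\qquad i=1,\dots,p, \label{ansatz}
\end{equation}
where $g$ is a metric on a connected surface $Y$, and $M>0$, $\phi>0$, $\Phi$
and $A_a$ are fields on $Y$. We do not assume cylindrical symmetry. From now on
gradients, divergences and integrals refer to $(Y,g)$. Put
\begin{gather}
\chi=\phi M^n,\qquad m=\nabla\ln M,\qquad u=\nabla\ln\phi,\qquad
w=\nabla\ln\chi=nm+u,\\
\rho_\Phi=\frac{\eta^2}{2}|D\Phi|^2,\qquad \rho_B=\frac{B^2}{2},\qquad
\rho_V=\frac{\lambda\eta^4}{4}(1-|\Phi|^2)^2,\qquad
\rho=\rho_\Phi+\rho_B+\rho_V ,
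\end{gather}
where $B=-F_{12}$ in an orthonormal frame. If $\kappa$ is the Gauss curvature of
$Y$, then $R=2\kappa-2n\nabla^2M/M-n(n-1)|m|^2$. After one integration by parts,
the action per unit brane volume is $-E=-\int\mathcal E$, with
\begin{equation}
\mathcal E=\chi\Big[-\kappa-\frac12|w|^2+\frac n2|m|^2+\frac\gamma2|u|^2\Big]
+M^n(\rho+U). \label{E}
\end{equation}
By Poincar\'e invariance, the field equations with a single brane index hold
identically, and the brane block of the metric equation is pure trace. The
field equations are therefore exactly the Euler-Lagrange equations of $E$.

Call a solution a \emph{regular compactification} if it is smooth, $Y$ is
complete and without boundary, $M$, $|m|$ and $|u|$ are bounded, and the Planck
mass on the brane,
\begin{equation}
M_P^{\,n-2}=\int\phi M^{n-2}, \label{MP}
\end{equation}
is finite. A sum rule of the type used in \cite{sum} restricts the potentials
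for which this is possible. Varying $M$ and $\phi$ at fixed $\chi$, and then
varying the conformal factor of $g$, we get
\begin{align}
\dv[\chi(m-\gamma u)]&=M^n(\rho+U-\phi U_\phi), \label{I}\\
\dv(\chi w)&=2M^n(\rho_B-\rho_V-U), \label{II}
\end{align}
where $U_\phi=dU/d\phi$. Hence, for any constant $s$,
\begin{equation}
\dv\Big[\chi\Big(m-\gamma u+\frac{1-s}{2}\,w\Big)\Big]
=M^n\big[\rho_\Phi+(2-s)\rho_B+s\rho_V+sU-\phi U_\phi\big]. \label{sumrule}
\end{equation}
In a regular compactification the vector field on the left is integrable. Since
$Y$ is complete, there are compactly supported cutoffs $0\leq\zeta_\ell\leq1$,
equal to one on a ball of radius $\ell$, with $|\nabla\zeta_\ell|\leq2/\ell$.
Multiply (\ref{sumrule}) by $\zeta_\ell$ and integrate. The left side tends to
zero as $\ell\to\infty$, so if every term on the right is non-negative, each of
them vanishes. Thus:

\emph{If $\phi U_\phi\leq sU$ for all $\phi>0$ and some $s\in[0,2]$, then every
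regular compactification has $D\Phi\equiv0$, and so contains no string.}

This holds for any $\omega$. It covers $U\propto\phi^s$ with either sign of the
coefficient, and in particular a cosmological constant in the Jordan frame
($s=0$), in the combination $\phi(R-2\Lambda)$ ($s=1$), or in the Einstein frame
($s=1+2/n$). The potential of \cite{AGH} must therefore be changed. We take
\begin{equation}
U=\Lambda\phi+\xi\phi^2 . \label{U}
\end{equation}
The choices $s=2$ and $s=1$ show that $\Lambda<0<\xi$ is necessary.

We now construct the solution. Let $\omega\geq-1$, so that $\gamma\geq0$, and let
$e,\eta>0$ be arbitrary. Define $k>0$ and $\phi_0$ by
\begin{equation}
k^2=\frac{e^2\eta^2}{4c_1c_n},\qquad \phi_0=\frac{\eta^2}{2c_n}, \label{k}
\end{equation}
and choose the remaining couplings to be
\begin{equation}
\lambda=\frac{2c_{n+1}k^2}{\eta^2},\qquad \Lambda=-2c_nc_{n+1}k^2,\qquad
\xi=\frac{e^2}{2}+c_n^2\Big(\lambda+\frac{4k^2}{\eta^2}\Big). \label{tune}
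\end{equation}
Take $Y$ diffeomorphic to the plane. Fix a global gauge and a global orthonormal
frame $(\mathbf e_1,\mathbf e_2)$, with connection form $\Omega$ defined by
$\nabla\mathbf e_1=\Omega\otimes\mathbf e_2$. The idea is to regard the Higgs
field as a tangent vector, and to compare the gauge connection with $\Omega$.
With $C=\Omega-eA$, set
\begin{equation}
Z=(\re\Phi)\,\mathbf e_1+(\im\Phi)\,\mathbf e_2,\qquad
J=C_2\,\mathbf e_1-C_1\,\mathbf e_2,\qquad
D_\pm=\tfrac12(D_1\pm iD_2).
\end{equation}
Then $\rho_\Phi=\eta^2(|D_+\Phi|^2+|D_-\Phi|^2)$. Since $(d\Omega)_{12}=-\kappa$,
and $\nabla Z$ corresponds to $d\Phi+i\Omega\Phi=D\Phi+iC\Phi$, we have
\begin{equation}
\dv J=eB-\kappa,\qquad \dv Z=2\re D_-\Phi+J\cdot Z. \label{divs}
\end{equation}
Finally, let
\begin{equation}
I=J+2c_nkZ,\qquad N=c_{n-1}w+c_nI .
\end{equation}
We rewrite (\ref{E}) in three steps. The first uses (\ref{divs}), the second
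$w=nm+u$, and the third $c_n\pm\gamma=c_{n\pm1}$ and the value of $\Lambda$:
\begin{gather}
-\chi\kappa=\dv(\chi I)
-\chi\big[w\cdot I+2c_nk\,J\cdot Z+eB+4c_nk\re D_-\Phi\big],\\
-\frac12|w|^2+\frac n2|m|^2+\frac\gamma2|u|^2
=-\frac{c_{n-1}}{2c_n}|w|^2+\frac{n}{2c_n}|m-\gamma u|^2,\\
-\frac{c_{n-1}}{2c_n}|w|^2-w\cdot I-2c_nk\,J\cdot Z
=-\frac{|N|^2}{2c_nc_{n-1}}+\frac{c_n}{2c_{n-1}}|J+2\gamma kZ|^2-\Lambda|\Phi|^2 .
\end{gather}
Apart from the divergence and three squares, what remains of $\mathcal E$ is
\[
M^n\Big\{\rho+\xi\phi^2
+\phi\big[\Lambda(1-|\Phi|^2)-eB-4c_nk\re D_-\Phi\big]\Big\}.
\]
Equations (\ref{k}) and (\ref{tune}) give $\Lambda=-\lambda\eta^4/(2\phi_0)$ and
$\xi=\eta^2k^2/\phi_0^2+e^2/2+\lambda\eta^4/(4\phi_0^2)$, so this remainder is
also a sum of squares. We obtain, for arbitrary fields on $Y$,
\begin{align}
\mathcal E={}&\dv(\chi I)
+\chi\Big[\frac{n}{2c_n}|m-\gamma u|^2+\frac{c_n}{2c_{n-1}}|J+2\gamma kZ|^2
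-\frac{|N|^2}{2c_nc_{n-1}}\Big]\nonumber\\
&+M^n\Big[\eta^2|D_+\Phi|^2+\eta^2\Big|D_-\Phi-\frac{k\phi}{\phi_0}\Big|^2
+\frac12(B-e\phi)^2
+\frac{\lambda\eta^4}{4}\Big(1-|\Phi|^2-\frac{\phi}{\phi_0}\Big)^2\Big].
\label{squares}
\end{align}
A configuration on which all seven squares vanish makes $E$ stationary under
compactly supported variations. It therefore solves all the field equations.

There is such a configuration. With $S=\sech kr$ and $T=\tanh kr$, it is
\begin{equation}
\boxed{\;
\begin{gathered}
ds^2=S^{4(1+\omega)}\Big(-dt^2+dx_i^2+\frac{T^2}{k^2}\,d\theta^2\Big)+dr^2,
\qquad \phi=\phi_0S^2,\\
\Phi=Te^{i\theta},\qquad A=\frac{P-1}{e}\,d\theta,\qquad P=S^{2(2+\omega)},
\end{gathered}\;} \label{sol}
\end{equation}
where $r\geq0$ and $\theta$ has period $2\pi$. To verify this, write
$g=dr^2+L^2d\theta^2$, so that $M=S^{2\gamma}$, $L=MT/k$ and $P=MS^2$. Use the
frame $\mathbf e_1=\cos\theta\,\hat r-\sin\theta\,\hat\theta$,
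$\mathbf e_2=\sin\theta\,\hat r+\cos\theta\,\hat\theta$, for which
$\Omega=(L'-1)d\theta$, with a prime denoting $d/dr$. Then $Z=T\hat r$ and
\begin{gather}
u=-2kZ,\qquad m=-2\gamma kZ,\qquad w=-2c_nkZ,\qquad
J=\frac{L'-P}{L}\,\hat r=-2\gamma kZ, \label{bg}\\
D_+\Phi=\frac{e^{2i\theta}}{2}\Big(T'-\frac{PT}{L}\Big)=0,\qquad
D_-\Phi=\frac12\Big(T'+\frac{PT}{L}\Big)=kS^2,\\
B=-\frac{P'}{eL}=\frac{2c_1k^2}{e}S^2=e\phi,\qquad 1-|\Phi|^2=S^2 .
\end{gather}
Also $I=2c_{n-1}kZ$, so $N=0$. All seven squares vanish. As a direct check,
one finds $\rho=\xi\phi^2$, so both sides of (\ref{I}) are zero, while both
sides of (\ref{II}) equal $4c_nk^2\chi(c_{n+1}T^2-S^2)$.

The solution is smooth on the axis, because $M$, $\phi$ and $P$ are even in $r$,
$L$ and $T$ are odd, and $L'(0)=P(0)=1$. It has unit winding and total flux
$2\pi/e$. Its Riemann tensor is determined by the sectional curvatures
$-M'^2/M^2$, $-M''/M$, $-M'L'/(ML)$ and $-L''/L$. These are polynomials in $T^2$
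and all tend to $-4\gamma^2k^2$. The integral (\ref{MP}) is
\begin{equation}
M_P^{\,n-2}=\frac{2\pi\phi_0}{k}\int_0^\infty TS^{2c_{n-1}}dr
=\frac{2\pi}{e^2}\,\frac{2+\omega}{1+p(1+\omega)} . \label{planck}
\end{equation}
We have shown:

\emph{For every $p\geq2$, $\omega\geq-1$ and $e,\eta>0$, the fields (\ref{sol})
are a regular compactification of the theory defined by (\ref{L}), (\ref{U}) and
(\ref{tune}). The curvature is bounded, and for $\omega>-1$ the bulk is
asymptotically locally anti-de Sitter.}

We turn to stability. Consider a solution $\delta$ of the linearized equations
proportional to $e^{i(\mathbf q\cdot\mathbf x-\varpi t)}$, with $\mathbf q$ real
and with any dependence on $(r,\theta)$. Exponential growth in time requires
that $\mu^2=\varpi^2-\mathbf q^2$ lie outside $[0,\infty)$. We may thus assume
$\mu\neq0$. The equations are Lorentz covariant along the brane, so a complex
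Lorentz transformation reduces the dependence on the brane coordinates to
$e^{-i\mu t}$. The mode then splits into a tensor, a vector and a scalar of
$O(p)$, which decouple. Because $\mu\neq0$, we can choose the gauge
\begin{equation}
\delta G_{ti}=\delta G_{ta}=\delta A_t=0,\qquad
\delta G_{tt}=-\frac1p\sum_i\delta G_{ii}. \label{gauge}
\end{equation}
In this gauge let $\delta_g$ collect $\delta\ln\phi$ and the orthonormal
components of $\delta G$. Let $\delta_m$ collect those of $\delta A$ and the two
real components of $\delta\Phi$. We call the mode \emph{normalizable} if its
kinetic and gradient norms are finite:
\begin{equation}
\int\Big[M^{n-2}\big(\phi|\delta_g|^2+|\delta_m|^2\big)
+M^{n}\big(\phi|\nabla\delta_g|^2+|D\delta_m|^2\big)\Big]<\infty . \label{norm}
\end{equation}

In each sector the quadratic Lagrangian has the form $K(\dot\delta)-Q(\delta)$,
with real quadratic forms $K$ and $Q$ given below. In terms of the associated
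bilinear forms, a mode satisfies
\begin{equation}
Q(\delta,\epsilon)=\mu^2K(\delta,\epsilon) \label{weak}
\end{equation}
for all compactly supported $\epsilon$. On the background, $M\leq1$, the vectors
(\ref{bg}) are bounded, and $|D\Phi|$, $B$ and $1-|\Phi|^2$ are constant
multiples of $\phi\leq\phi_0$. It follows from the formulas below that $K$ and
$Q$ are continuous in the norm (\ref{norm}). Also $\zeta_\ell\delta\to\delta$ in
this norm. We may therefore take $\epsilon=\bar\delta$, with no boundary term:
\begin{equation}
Q(\re\delta)+Q(\im\delta)=\mu^2\big[K(\re\delta)+K(\im\delta)\big].
\label{rayleigh}
\end{equation}
It suffices to show that $K$ is positive definite and $Q\geq0$ on the real and
imaginary parts of a mode.

For a tensor mode, $\delta G_{ij}=M^2H_{ij}$ with $H$ traceless, and the claim
is immediate:
\begin{equation}
K=\frac18\int\phi M^{n-2}|H|^2,\qquad Q=\frac18\int\chi|\nabla H|^2 .
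\label{tensor}
\end{equation}
The constant $H$ is the massless graviton. It is normalizable by (\ref{planck}).

For a vector mode polarized along $x$, replace $dx$ by $dx+V_ady^a$ in the
metric, and $A$ by $A+\psi\,(dx+V_ady^a)$. The Kaluza-Klein formula adds
$-\frac14M^2(dV)_{AB}(dV)^{AB}$ to $R$, and $B$ becomes $B-\psi f$, where
$f=(dV)_{12}$. Hence
\begin{equation}
K=\int\Big[\frac{\chi}{4}|V|^2+\frac{M^{n-4}}{2}\psi^2\Big],\qquad
Q=\int M^n\Big[\frac{\phi M^2}{4}f^2-B\psi f
+\frac{|\nabla\psi|^2+e^2\eta^2T^2\psi^2}{2M^2}\Big].
\end{equation}
From $\nabla\ln P=-2c_1kZ$ and $\dv Z=2k(S^2-\gamma T^2)$ we find
\[
\dv(M^{n-2}\nabla P)=M^{n-2}(e^2\eta^2T^2-2e^2\phi)P .
\]
Together with $B=e\phi$, this gives
\begin{equation}
Q=\int\Big[\frac{\phi M^{n+2}}{4}\Big(f-\frac{2e\psi}{M^2}\Big)^2
+\frac{M^{n-2}P^2}{2}\Big|\nabla\frac{\psi}{P}\Big|^2\Big]\geq0 .
\end{equation}

The scalar sector needs more work, since there both $K$ and $Q$ are indefinite.
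In the gauge (\ref{gauge}), a scalar mode preserves the form (\ref{ansatz}),
with all fields now depending on $t$. Write
\begin{equation}
a=\delta\ln M,\qquad b=\delta\ln\phi,\qquad h=\delta g,\qquad
\nu=(n-2)a+b+\tfrac12\operatorname{tr}h .
\end{equation}
The gravitational terms with time derivatives are the usual extrinsic curvature
terms,
\[
\tfrac12\phi M^{n-2}\big[(n-1)\dot a^2+\tfrac14|\dot h|^2-\Theta^2-2\Theta\dot b
+\omega\dot b^2\big],\qquad
\Theta=(n-1)\dot a+\tfrac12\operatorname{tr}\dot h .
\]
Since $\Theta+\dot b=\dot\nu+\dot a$, we have
\begin{equation}
K=\frac12\int M^{n-2}\Big\{\phi\Big[(n-2)a^2+\frac14|h|^2+\gamma b^2
-\nu^2-2a\nu\Big]+\eta^2|\delta\Phi|^2+|\delta A|^2\Big\}. \label{K}
\end{equation}
The form $Q$ is the second-order term of $E$. It is obtained from
(\ref{squares}) by dropping the divergence and replacing each squared quantity
by its linearization, the frame being varied by
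$\delta\mathbf e_a=-\frac12h\,\mathbf e_a$.

We need one more field equation. The metric equation has the form
\[
\phi R_{AB}=\nabla_A\nabla_B\phi+\frac{\omega}{\phi}\partial_A\phi\,\partial_B\phi
+\mathcal T_{AB}+(\text{scalar})\,G_{AB},
\]
where $\mathcal T_{AB}$ is the stress tensor of the string and $\nabla_A$ is the
bulk derivative. In the linearized brane block, the only terms not proportional
to the brane metric are $-\phi\,\partial_A\partial_B(\nu-b)$ on the left and
$\phi\,\partial_A\partial_Bb$ on the right. Hence $\ddot\nu=0$, that is,
\begin{equation}
\nu=0 . \label{nu}
\end{equation}
On this subspace $K$ is positive definite, because $n\geq3$ and $\gamma\geq0$.

Now let $\delta_\alpha$ be the variation $\delta\ln M=\alpha$, with $\alpha$
smooth and compactly supported and all other fields fixed. By (\ref{K}) and
(\ref{nu}), $K(\delta,\delta_\alpha)=0$. Then (\ref{weak}) gives the linearized
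Hamiltonian constraint,
\begin{equation}
Q(\delta,\delta_\alpha)=0. \label{ham}
\end{equation}
Conditions (\ref{nu}) and (\ref{ham}) hold separately for the real and imaginary
parts, so we may now take $\delta$ real. Only the squares of $m-\gamma u$ and
$N$ contribute to $Q(\delta_\alpha)$, and they give
\begin{equation}
Q(\delta_\alpha)=-\frac{n(n-1)}{2}\int\chi|\nabla\alpha|^2\leq0 .
\end{equation}
Next let $\delta_\vartheta$ be the gauge variation $\delta\Phi=i\vartheta\Phi$,
$e\,\delta A=-d\vartheta$, with $\vartheta$ smooth and compactly supported. It
leaves $Q$ unchanged, although it changes the individual squares. The square of
$N$ is the only one with a negative coefficient, so
\begin{equation}
Q(\delta)\geq Q(\delta+\delta_\alpha)=Q(\delta+\delta_\alpha+\delta_\vartheta)
\geq-\frac{1}{2c_nc_{n-1}}\int\chi\,
|\delta N+\delta_\alpha N+\delta_\vartheta N|^2 . \label{bound}
\end{equation}
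Let $\perp$ denote rotation by $\pi/2$. Then
$\delta_\vartheta J=-(\nabla\vartheta)^\perp$ and
$\delta_\vartheta Z=\vartheta Z^\perp$. Using $w=-2c_nkZ$, we find
\begin{equation}
\delta_\alpha N+\delta_\vartheta N
=nc_{n-1}\nabla\alpha-\frac{c_n}{\chi}\big(\nabla(\chi\vartheta)\big)^\perp .
\label{hodge}
\end{equation}

The fields (\ref{hodge}) are dense in the space of vector fields $v$ with
$\int\chi|v|^2<\infty$. Indeed, suppose that $v$ is orthogonal to all of them.
Then $v$ has no curl and $\dv(\chi v)=0$. So $v$ is smooth, and $v=\nabla\tau$
for some function $\tau$, because $Y$ is simply connected. Multiplying
$\dv(\chi\nabla\tau)=0$ by $\zeta_\ell\arctan\tau$ and integrating gives
\begin{equation}
\int\frac{\zeta_\ell\,\chi|v|^2}{1+\tau^2}
\leq\frac{\pi}{\ell}\Big(\int\chi\Big)^{1/2}\Big(\int\chi|v|^2\Big)^{1/2}.
\end{equation}
Since $\int\chi$ is finite by (\ref{planck}), letting $\ell\to\infty$ yields
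$v=0$, which proves density. Now $\int\chi|\delta N|^2$ is finite by
(\ref{norm}), so $\alpha$ and $\vartheta$ can be chosen to bring the right side
of (\ref{bound}) arbitrarily close to zero. Hence $Q(\delta)\geq0$. With
(\ref{rayleigh}), this settles the last sector:

\emph{Every normalizable mode of the solution (\ref{sol}), of any spin and any
angular momentum, has real $\mu^2\geq0$. In particular, none grows exponentially
in time.}

The proof that $Q\geq0$ used only the linear constraint (\ref{ham}) and the
finiteness of the norm. It therefore applies also to normalizable wave packets
of continuum modes.

We can now return to the hierarchy problem. As in \cite{RS}, the mass parameters
of a probe field held at radius $r$ are multiplied by $M(r)$. The far-field
analysis of \cite{AGH} could not determine how the Brans-Dicke scalar enters
this factor. For our solution, at every radius,
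\begin{equation}
M=(\phi/\phi_0)^{1+\omega}=(\cosh kr)^{-2(1+\omega)} .
\end{equation}
Thus the hierarchy is exponential for $\omega>-1$, at the rate $2(1+\omega)k$,
while the Planck mass (\ref{planck}) stays finite.

The string value $\omega=-1$ is special. The Higgs and vector masses,
$\sqrt{2\lambda}\,\eta$ and $e\eta$, are both $2k$, the potential is
$U=2\phi(e^2\phi-k^2)$, and
\begin{equation}
ds^2=-dt^2+dx_i^2+dr^2+k^{-2}\tanh^2(kr)\,d\theta^2 .
\end{equation}
This spacetime is geodesically complete. Its transverse part is the cigar of
\cite{cigar}, but here $\phi$ decreases away from the tip, and this decrease
alone localizes gravity. The graviton is moreover separated from its
Kaluza-Klein tower by a gap. The two forms in (\ref{tensor}) now have the same
weight, and $1/L^2\geq k^2$, so modes with nonzero angular momentum have
$\mu^2\geq k^2$. For the others, the mass operator acting on $\sqrt{\phi L}\,H$
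is $\mathcal D^\dagger\mathcal D$, where
\begin{equation}
\mathcal D=\partial_r-\frac k2\Big(\frac1T-3T\Big),\qquad
\mathcal D\mathcal D^\dagger=-\partial_r^2+k^2\Big(1+\frac{3S^4}{4T^2}\Big)\geq k^2 .
\end{equation}
The last operator is in the limit-point case at both ends, so no choice of
boundary condition is involved. It has the same nonzero spectrum as
$\mathcal D^\dagger\mathcal D$. The tensor spectrum therefore consists of the
massless graviton and states with $\mu\geq k$.

We close with the limits of these results. The solution has unit winding and
requires the three relations (\ref{tune}), where the numerical solutions of
\cite{GMS} require one. The Higgs self-coupling can be given any positive value
by adding a multiple of $(1-|\Phi|^2-\phi/\phi_0)^2$ to the potential. This
changes only the last coefficient in (\ref{squares}), so the solution and its
stability are unaffected, but it couples $\phi$ directly to $|\Phi|^2$. For
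$\omega>-1$ the end $r=\infty$ is a Poincar\'e horizon, as in \cite{GS,GMS}.
For all $\omega$ we have $\phi\to0$ there, so regularity is a property of the
physical metric: as in linear dilaton backgrounds, the gravitational coupling
grows and the Einstein-frame metric is singular at that end. Finally, the
stability we have proved is classical and linear. Whether (\ref{squares})
extends to a nonlinear positive energy theorem is left open.

\end{document}
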